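\documentclass[10pt]{amsart}
\allowdisplaybreaks
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\FCc}{\mathscr{F}C^\infty_0}
\newcommand{\ptr}{/\!/}
\newcommand{\ve}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}

\title[Bounded horizontal Ricci curvature and path space]{A short proof of the path space characterization of bounded horizontal Ricci curvature}
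\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J60, 58J65, 53C17}
\keywords{Horizontal Ricci curvature, path space, functional inequalities, metric preserving complement}

\begin{document}

\begin{abstract}
On a sub-Riemannian manifold with a metric preserving complement $V$, Cheng, Grong and Thalmaier characterize two-sided bounds on the horizontal Ricci curvature by gradient, log-Sobolev and Poincar\'e inequalities on path space. We give a short proof, with the same constants, from one It\^o formula and Gronwall's lemma. We also show that the identity $\Ric(V)=0$, on which the original proof relies, has to be assumed when $V$ is not integrable: without it, one direction of the theorem fails on $\SU(2)\times\SU(2)$. After a correction of the gradient which vanishes when $\Ric(V)=0$, our proof covers every metric preserving complement.
\end{abstract}

\maketitle

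\section{Introduction}
Ricci curvature has governed the analysis of Riemannian path spaces since the work of B.~K.~Driver \cite{Dri92}. A two-sided bound on it yields a log-Sobolev inequality for the Wiener measure, see e.g.\ \cite{CHL97}, and A.~Naber \cite{Naber} discovered that sharp inequalities of this kind characterize the bound. R.~Haslhofer and A.~Naber \cite{HN18} later shortened the proof by studying how the gradients of a martingale evolve.

The present article concerns the sub-Riemannian version of this characterization. Path spaces of totally geodesic foliations were studied in \cite{BF15,BFG19}. L.-J.~Cheng, E.~Grong and A.~Thalmaier \cite{CGT} then considered a sub-Riemannian manifold $(M,H,g)$ with any metric preserving complement $V$. They defined a gradient $D$ on path space, and their main result \cite[Theorem~4.1]{CGT} states that the bound $-K\le\Ric_H\le K$ on the horizontal Ricci operator is equivalent to each of five functional inequalities. Their proof introduces a damped gradient by means of the adjoint connection, establishes derivative and Clark--Ocone formulas for it, and converts it back to $D$ by solving matrix equations. The converse uses a second Weitzenb\"ock formula, an exit time estimate and three limit formulas.

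Our proof derives both directions from a single It\^o formula, Lemma~\ref{lem:Ito}, which follows from the Ricci identity. It shows that the integrand $\xi$ of the martingale $\E_x[F|\sF_t]$ satisfies
\[
\xi_t=\E_x\Big[D_tF-\frac12\int_t^T\Ric_{\ptr_s}\xi_s\,ds\,\Big|\,\sF_t\Big],
\]
so that Gronwall's lemma bounds $\xi$ directly in terms of $DF$. No damped gradient is constructed and no matrix equation is solved. For the converse, the same It\^o formula gives the mean and the variance of one random vector, from which the upper and lower curvature bounds are read off together.

The statement itself needs a correction. The proof in \cite{CGT} uses that $\Ric(V)=0$, which is asserted for all metric preserving complements in \cite[Lemma~3.5]{CGT}. This identity holds if $V$ is integrable, and in all the examples of \cite{CGT}, but not in general. We prove the following.
\begin{enumerate}[\rm (1)]
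\item Each of the five inequalities implies the curvature bound. If $\Ric(V)=0$, the curvature bound implies all five (Theorem~\ref{th:main}).
\item There is a compact example with $\Ric_H=0$ and $\Ric(V)\neq0$ in which all five fail for $K=0$ (Proposition~\ref{prop:example}). Hence the hypothesis in (1) cannot be dropped.
\item With a corrected gradient, equal to $D$ whenever $\Ric(V)=0$, the equivalence holds for every metric preserving complement (Theorem~\ref{th:general}).
\end{enumerate}
Numbering and comments on \cite{CGT} refer to its arXiv version.

The closest earlier argument is that of \cite{HN18}. For $H=TM$, the equation above is an integrated form of their evolution equation for the parallel gradient, and \eqref{key} below is a case of their gradient estimate for martingales. Lemma~\ref{lem:Ito} is a stochastic form of the Weitzenb\"ock formula for adjoint connections \cite[Chapter~2.4]{ELL99}, \cite[Proposition~3.1]{GT19}. The passage to the log-Sobolev inequality is due to \cite{CHL97}, and the use of two-point test functions in small time comes from \cite{Naber}, see also \cite{CT18}. The implications among the five inequalities are standard and appear in \cite{CGT}. We prove all of these steps, and use no result of \cite{CGT}.

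The article is organized in four further sections. Section~\ref{sec:geometry} contains the one curvature identity that we need. In Section~\ref{sec:diffusion} we recall the gradient and prove the It\^o formula and the backward equation. The characterization is stated and proved in Section~\ref{sec:main}. Section~\ref{sec:complements}, on which that proof does not depend, gives the counterexample and the corrected gradient.

\section{Sub-Riemannian geometry and the Ricci operator}\label{sec:geometry}
\subsection{The connection of a metric preserving complement}
Let $M$ be a connected manifold, $H\subseteq TM$ a bracket-generating subbundle and $g=\langle\cdot,\cdot\rangle$ a metric on $H$. Define $\sharp\colon T^*M\to H$ by $\langle\sharp\alpha,w\rangle=\alpha(w)$ for $w\in H$. Throughout, $TM=H\oplus V$ and $V$ is \emph{metric preserving}, that is, $(\mathcal L_Z\pr_H^*g)(Y,Y)=0$ for $Z\in\Gamma(V)$ and $Y\in\Gamma(H)$.

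We use the connection $\nabla=\nabla^{g,V}$ of \cite{CGT}, with torsion $\bT$ and curvature $\bR$. Its defining properties are
\begin{equation}\label{connection}
H,\ V\text{ and }g\text{ are parallel},\qquad \bT(H,H)\subseteq V,\qquad \bT(H,V)=0.
\end{equation}
In particular $\nabla_ZY=\pr_H[Z,Y]$ for $Y,Z$ as above. Derivatives of vertical fields in vertical directions are left unspecified and play no role. With $\nabla^2_{Y,Z}=\nabla_Y\nabla_Z-\nabla_{\nabla_YZ}$, the definitions of $\bT$ and $\bR$ give the Ricci identity on tensors,
\begin{equation}\label{RicciId}
\nabla^2_{Y,Z}+\nabla_{\bT(Y,Z)}=\nabla^2_{Z,Y}+\bR(Y,Z),\qquad Y,Z\in\Gamma(TM).
\end{equation}

\subsection{The Ricci operator}
For an orthonormal basis $(e_i)$ of $H_x$, set
\[
Lf(x)=\sum_i\nabla^2_{e_i,e_i}f,\qquad \Ric z=-\sum_i\bR(e_i,z)e_i\in H_x,\quad z\in T_xM,
\]
and write $\Ric_H=\Ric|_H$.

\begin{lemma}\label{lem:Ric}
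For $w\in H_x$ and $z\in T_xM$,
\begin{equation}\label{RicV}
\langle\Ric z,w\rangle-\langle\Ric w,\pr_Hz\rangle=\sum_i\big\langle\pr_H\bT(\bT(w,e_i),z),e_i\big\rangle.
\end{equation}
In particular, $\Ric_H$ is symmetric, and $\Ric(V)=0$ if $V$ is integrable.
\end{lemma}

\begin{proof}
The first Bianchi identity \cite[Chapter~III, Theorem~5.3]{KN63} says that $\bR(w,e)z$ and $\bT(\bT(w,e),z)+(\nabla_w\bT)(e,z)$ have the same cyclic sum. By \eqref{connection}, the tensors $\pr_H\bT$ and $\pr_H\nabla_Y\bT$ vanish as soon as one of their two arguments is horizontal. For $w,e\in H_x$, the horizontal part of the identity is therefore
\[
\bR(w,e)\pr_Hz+\bR(e,z)w+\bR(z,w)e=\pr_H\bT(\bT(w,e),z).
\]
Take $e=e_i$, pair with $e_i$ and sum. Since $\bR(\cdot,\cdot)$ is skew-symmetric on $H$, this gives \eqref{RicV}. The right-hand side vanishes for $z\in H_x$. It vanishes for all $z$ if $V$ is integrable, because $\pr_H\bT(Z_1,Z_2)=-\pr_H[Z_1,Z_2]$ for vertical fields.
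\end{proof}

\section{Diffusions and a backward equation on path space}\label{sec:diffusion}
\subsection{The gradient and the standing assumptions}
Let $X_t$ be the $\frac12L$-diffusion starting at $x$, with filtration $\sF_t$, semigroup $P_t$ and $\nabla$-parallel transport $\ptr_t\colon T_xM\to T_{X_t}M$. Thus $dX_t=\ptr_t\circ dB_t$ for a Brownian motion $B$ in $H_x$. By H\"ormander's theorem \cite{Hor67}, $P_t$ has a smooth kernel for $t>0$. We write $\Ric_{\ptr_t}=\ptr_t^{-1}\Ric\ptr_t$ and, for $t\le s$,
\[
A_t=\int_0^t\ptr_r^{-1}\bT(\circ dX_r,\ptr_r\,\cdot\,),\qquad
\Theta_{t,s}=\ptr_s(\id+A_s-A_t)\colon H_x\to T_{X_s}M.
\]
By \eqref{connection}, $A_t$ takes values in $V_x$, so $\pr_H\Theta_{t,s}w=\ptr_sw$.

For $T>0$, let $\FCc$ be the linear space spanned by the constants and the functions
\begin{equation}\label{cyl}
F(\omega)=f(\omega_{t_1},\dots,\omega_{t_n}),\qquad 0\le t_1<\dots<t_n\le T,\quad f\in C_0^\infty(M^n).
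\end{equation}
It is an algebra. Taking the span matters only for non-compact $M$, and the proof in \cite{CGT} also tests the inequalities on such sums. The gradient $D_tF\in H_x$ of \cite{CGT} is given by
\begin{equation}\label{gradient}
\langle D_tF,w\rangle=\sum_{t_k\ge t}d_kf(\Theta_{t,t_k}w),\qquad w\in H_x,
\end{equation}
where the partial differentials $d_kf$ are taken at $(X_{t_1},\dots,X_{t_n})$. We also put $D_0\E_x[F]=\sharp d_x\E_x[F]$, the derivative being in the starting point.

Following \cite[Section~3.7]{CGT}, we assume that for some Riemannian metric $\bar g$ extending $g$, and for all $x\in M$ and $T>0$,
\begin{enumerate}[\rm (A)]
\item $X$ has infinite lifetime;
\item $\Theta^*:=\sup_{0\le t\le s\le T}|\Theta_{t,s}|_{\bar g}$ is square integrable;
\item $\sup_{t\le T}\sup_M|dP_tf|_{\bar g}<\infty$ for every $f\in C_0^\infty(M)$.
\end{enumerate}
All three hold if $M$ is compact, by the usual moment bounds for linear equations and for the stochastic flow on the orthonormal frame bundle of $H$. In \cite{CGT}, condition (B) is phrased as bounds on $\bT$, $\Ric$ and $\ptr_t$ which are understood to control $\ptr_t(\id+A_t)$ as well. We keep only this control, in the precise form above. It holds, for instance, when $\bT$, $\nabla\bT$ and $\ptr_t^{\pm1}$, $t\le T$, are bounded.

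We note two consequences of (C). By the Banach--Steinhaus theorem, the bound is uniform for $f$ in a bounded subset of $C_0^\infty(M)$. Moreover, differentiating $P_tf=f+\frac t2Lf+\frac14\int_0^t(t-s)P_sL^2f\,ds$ gives, uniformly on $M$,
\begin{equation}\label{Taylor}
dP_tf=df+\tfrac t2\,dLf+O(t^2),\qquad t\downarrow0.
\end{equation}

\subsection{An It\^o formula}
\begin{lemma}\label{lem:Ito}
Fix $t\ge0$ and $w\in H_x$, and let $J_s=\Theta_{t,s}w$ for $s\ge t$. If $u_s$ is a smooth time-dependent function on $M$, then
\begin{equation}\label{Ito}
d\big[du_s(J_s)\big]=\nabla^2_{J_s,\ptr_sdB_s}u_s+d\big(\partial_su_s+\tfrac12Lu_s\big)(J_s)\,ds+\tfrac12\,du_s(\Ric J_s)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
The time derivative contributes the stated term, so let $u$ be independent of $s$. Since $\bT(H,V)=0$, the covariant differential of $J$ is
\begin{equation}\label{Jeq}
\ptr_s\circ d(\ptr_s^{-1}J_s)=\bT(\circ dX_s,\ptr_sw)=\bT(\circ dX_s,J_s).
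\end{equation}
Put $E_i=\ptr_se_i$, so that $dX=\sum_iE_i\circ dB^i$. We apply the product rule and then \eqref{RicciId}, first to $u$ and next to $du$:
\begin{align*}
d\big[du(J)\big]&=\big(\nabla^2_{\circ dX,J}+\nabla_{\bT(\circ dX,J)}\big)u=\sum_i(\nabla_Jdu)(E_i)\circ dB^i,\\
d\big[(\nabla_Jdu)(E_i)\big]&=\Big(\big(\nabla^2_{\circ dX,J}+\nabla_{\bT(\circ dX,J)}\big)du\Big)(E_i)\\
&=\sum_k\Big((\nabla^2_{J,E_k}du)(E_i)-du\big(\bR(E_k,J)E_i\big)\Big)\circ dB^k.
\end{align*}
The It\^o correction in the first line is half the sum of the coefficients with $k=i$ in the last. As $H$ and $g$ are parallel, the trace over $H$ commutes with $\nabla_J$, and this sum equals $dLu(J)+du(\Ric J)$.
\end{proof}

\subsection{The backward equation}
\begin{proposition}\label{prop:backward}
For every $F\in\FCc$ there is a bounded adapted process $\xi$ in $H_x$ with $\xi_0=D_0\E_x[F]$ and
\begin{equation}\label{rep}
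\E_x[F|\sF_t]=\E_x[F]+\int_0^t\langle\xi_s,dB_s\rangle.
\end{equation}
If $\Ric(V)=0$ and $\Ric_H$ is bounded, then for every $t\in[0,T]$,
\begin{equation}\label{backward}
\xi_t=\E_x\Big[D_tF-\frac12\int_t^T\Ric_{\ptr_s}\xi_s\,ds\,\Big|\,\sF_t\Big].
\end{equation}
\end{proposition}

\begin{proof}
By linearity we may take $F$ as in \eqref{cyl}. Put $t_0=0$. For $1\le k\le n$ and $s\in[t_{k-1},t_k]$, define
\begin{gather*}
f_k(y_1,\dots,y_k)=\E_{y_k}\big[f(y_1,\dots,y_k,X_{t_{k+1}-t_k},\dots,X_{t_n-t_k})\big],\\
u^k_s=P_{t_k-s}f_k(X_{t_1},\dots,X_{t_{k-1}},\,\cdot\,),\qquad \alpha^k_s=du_s^k|_{X_s}.
\end{gather*}
Then $f_k\in C_0^\infty(M^k)$, and $\alpha^k$ is bounded and continuous by (C) and \eqref{Taylor}. Set $\xi_s=\ptr_s^{-1}\sharp\alpha_s^k$, where $k\ge1$ is the least index with $s\le t_k$, and $\xi_s=0$ for $s>t_n$. Since $u^1_0(y)=\E_y[F]$, we have $\xi_0=D_0\E_x[F]$. On $[t_{k-1},t_k]$ the Markov property gives $\E_x[F|\sF_s]=u^k_s(X_s)$, and $(\partial_s+\frac12L)u^k_s=0$. It\^o's formula now gives \eqref{rep}.

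The variable $y_k$ enters $f_k$ both as an argument of $f$ and as a starting point. By the chain rule, with $\alpha^{n+1}=0$,
\begin{equation}\label{jump}
\alpha^k_{t_k}=\E_x[d_kf|\sF_{t_k}]+\alpha^{k+1}_{t_k}.
\end{equation}
Both sides of \eqref{backward} vanish for $t>t_n$, so let $t\le t_n$ and $J_s=\Theta_{t,s}w$. From $\Ric(V)=0$ and the symmetry of $\Ric_H$, we get for $s\ge t$ in $(t_{k-1},t_k]$
\begin{equation}\label{only}
\alpha^k_s(\Ric J_s)=\alpha_s^k(\Ric\ptr_sw)=\langle\Ric_{\ptr_s}\xi_s,w\rangle.
\end{equation}
Apply Lemma~\ref{lem:Ito} to $u^k$. The local martingale that appears is dominated by a multiple of $1+\Theta^*$, hence is a martingale. Together with \eqref{jump}, this gives for $r\ge t$ in $[t_{k-1},t_k]$
\[
\alpha^k_r(J_r)=\E_x\Big[d_kf(J_{t_k})-\frac12\int_r^{t_k}\langle\Ric_{\ptr_s}\xi_s,w\rangle\,ds+\alpha^{k+1}_{t_k}(J_{t_k})\,\Big|\,\sF_r\Big].
\]
For $r=t$ and the least $k\ge1$ with $t\le t_k$, the left-hand side is $\langle\xi_t,w\rangle$. Iterating up to $k=n$ and using \eqref{gradient}, we obtain \eqref{backward}.
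\end{proof}

\section{Curvature bounds and functional inequalities}\label{sec:main}
\subsection{The characterization}
For $K\ge0$ and $r\in[0,T]$, abbreviate
\begin{align*}
G_r(F)&=|D_rF|+\frac K2\int_r^T\e^{\frac K2(s-r)}|D_sF|\,ds,\\
\sE_r(F)&=\e^{\frac K2(T-r)}\,\E_x\Big[|D_rF|^2+\frac K2\int_r^T\e^{\frac K2(s-r)}|D_sF|^2\,ds\Big].
\end{align*}
The measure $\delta_r+\frac K2\e^{\frac K2(s-r)}ds$ on $[r,T]$ has mass $\e^{\frac K2(T-r)}$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\E_x\big[G_r(F)^2\big]\le\sE_r(F).
\end{equation}

\begin{theorem}[{cf.\ \cite[Theorem~4.1]{CGT}}]\label{th:main}
Let $V$ be metric preserving, assume {\rm(A)--(C)}, and let $K\ge0$. Consider the following statements, each required for all $x\in M$, $0<t\le T<\infty$, $F\in\FCc$ and $f\in C_0^\infty(M)$.
\begin{enumerate}[\rm (i)]
\item $|D_0\E_x[F]|\le\E_x[G_0(F)]$.
\item $|D_0\E_x[F]|^2\le\sE_0(F)$.
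\item \emph{(Log-Sobolev inequality)}
\[
\E_x\big[\E_x[F^2|\sF_t]\log\E_x[F^2|\sF_t]\big]-\E_x[F^2]\log\E_x[F^2]\le2\int_0^t\sE_r(F)\,dr.
\]
\item \emph{(Poincar\'e inequality)}
\[
\E_x\big[\E_x[F|\sF_t]^2\big]-\E_x[F]^2\le\int_0^t\sE_r(F)\,dr.
\]
\item With $v=\sharp df|_x$, $p_t=\sharp dP_tf|_x$ and
\[
Y_{s,t}=D_s[f(\omega_t)]=\sharp(\id+A_t-A_s)^*\ptr_t^{-1}df|_{X_t},
\]
we have, both for $c=0$ and for $c=2$,
\[
|cv-p_t|^2-\e^{\frac K2t}\,\E_x|cv-Y_{0,t}|^2\le\frac K2\int_0^t\e^{\frac K2(t+s)}\,\E_x|Y_{s,t}|^2\,ds.
\]
\end{enumerate}
Each of {\rm(i)--(v)} implies
\begin{equation}\label{bound}
-K\le\Ric_H\le K.
\end{equation}
If $\Ric(V)=0$, in particular if $V$ is integrable, then each of them is equivalent to \eqref{bound}.
\end{theorem}

\subsection{Proof of Theorem~\ref{th:main}}
We establish the two cycles
\[
\eqref{bound}\Rightarrow{\rm(i)}\Rightarrow{\rm(ii)}\Rightarrow{\rm(v)}\Rightarrow\eqref{bound},\qquad
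\eqref{bound}\Rightarrow{\rm(iii)}\Rightarrow{\rm(iv)}\Rightarrow{\rm(v)}\Rightarrow\eqref{bound}.
\]
Part~I treats the two arrows leaving \eqref{bound}. Part~II treats the others and does not use $\Ric(V)=0$.

\begin{proof}[Proof, Part I]
Assume \eqref{bound} and $\Ric(V)=0$. As $\Ric_H$ is symmetric, its norm is at most $K$. Fix $t$ and an event $S\in\sF_t$. By \eqref{backward},
\[
\E_x\big[1_S|\xi_r|\big]\le\E_x\big[1_S|D_rF|\big]+\frac K2\int_r^T\E_x\big[1_S|\xi_s|\big]\,ds,\qquad t\le r\le T.
\]
Gronwall's lemma, run backwards from $T$, gives $\E_x[1_S|\xi_t|]\le\E_x[1_SG_t(F)]$. Thus
\begin{equation}\label{key}
|\xi_t|\le\E_x[G_t(F)|\sF_t].
\end{equation}
For $t=0$ this is (i).

Next let $\xi$ be the process associated with $F^2$, and put $m_r=\ve+\E_x[F^2|\sF_r]$ with $\ve>0$. Since $G_r(F^2)=2|F|G_r(F)$, the estimate \eqref{key} and the Cauchy--Schwarz inequality give $|\xi_r|^2\le4m_r\E_x[G_r(F)^2|\sF_r]$. By \eqref{rep}, It\^o's formula and \eqref{CS},
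\[
\E_x[m_t\log m_t]-m_0\log m_0=\E_x\int_0^t\frac{|\xi_r|^2}{2m_r}\,dr\le2\int_0^t\sE_r(F)\,dr.
\]
Letting $\ve\downarrow0$ proves (iii).
\end{proof}

\begin{proof}[Proof, Part II]
Limits under the expectation are justified by (B), (C) and dominated convergence.

\smallskip\noindent
``(i)$\Rightarrow$(ii)$\Rightarrow$(v)'' The first implication follows from \eqref{CS}. Statement (v) is (ii) for $T=t$ and $F=cf(\omega_0)-f(\omega_t)$.

\smallskip\noindent
``(iii)$\Rightarrow$(iv)'' Apply (iii) to $1+\ve F$. Since $F$ is bounded, each side equals $2\ve^2$ times the corresponding side of (iv), up to $O(\ve^3)$.

\smallskip\noindent
``(iv)$\Rightarrow$(v)'' Take $F_\ve=cf(\omega_\ve)-f(\omega_T)$ with $0<\ve<T$. By \eqref{rep}, statement (iv) reads $\int_0^t\E_x|\xi_r|^2dr\le\int_0^t\sE_r(F_\ve)\,dr$. Both integrands are continuous on $[0,\ve)$. Dividing by $t$ and letting $t\downarrow0$, we find $|cp_\ve-p_T|^2\le\sE_0(F_\ve)$. As $\ve\downarrow0$, this becomes (v) at time $T$.

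\smallskip\noindent
``(v)$\Rightarrow$\eqref{bound}'' Let $v\in H_x$ be a unit vector. Choose $f\in C_0^\infty(M)$ with $f(\exp_xz)=\langle v,\pr_Hz\rangle$ for small $z$, where $\exp$ is the exponential map of $\nabla$. Then $\sharp df|_x=v$, and the symmetric part of $\nabla^2f|_x$ vanishes. Its skew-symmetric part $-\frac12df\circ\bT$ vanishes on $H_x\times H_x$, because $df(V_x)=0$.

Write $Y_t=Y_{0,t}$, so that $\langle Y_t,w\rangle=df(\Theta_{0,t}w)$. Lemma~\ref{lem:Ito} with $u=f$ gives
\[
Y_t=v+\int_0^t\sigma_s\,dB_s+\int_0^t\beta_s\,ds,\qquad \sigma_0=0,\quad \beta_0=\tfrac12\big(\sharp dLf|_x+\Ric v\big).
\]
The processes $\sigma$ and $\beta$ are continuous. They are dominated by a multiple of $\Theta^*$, since $f$ has compact support. Hence $\E_x|Y_t-v|^2=o(t)$, so the variance of $Y_t$ is $o(t)$. By \eqref{Taylor}, its mean is $p_t+\frac t2\Ric v+o(t)$. Therefore
\[
\E_x|cv-Y_t|^2=|cv-p_t|^2-t(c-1)\langle\Ric v,v\rangle+o(t).
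\]
As $t\downarrow0$, we have $|cv-p_t|^2\to(c-1)^2=1$, and $\E_x|Y_{s,t}|^2\to1$ uniformly in $s\le t$. Dividing (v) by $t$ and passing to the limit yields
\[
(c-1)\langle\Ric v,v\rangle-\frac K2\le\frac K2.
\]
The cases $c=0$ and $c=2$ are the two halves of \eqref{bound}.
\end{proof}

\section{On non-integrable complements}\label{sec:complements}
\subsection{The condition $\Ric(V)=0$}
Formula \eqref{RicV} expresses $\Ric|_V$ as a trace formed from the vertical part of $[H,H]$ and the horizontal part of $[V,V]$. A condition on these two tensors is also imposed on non-integrable complements in \cite[Section~3.8]{GT16}. The proof of \cite[Lemma~3.5]{CGT} rests on that of \cite[Lemma~A.2]{CGT}, where the term $\pr_H\bT(\bT(w,e),z)$ is dropped from the Bianchi identity.

\begin{remark}
The non-integrable example on $\SO(4)$ in \cite[Section~5.3]{CGT} does satisfy $\Ric(V)=0$. There $H$ and $V$ are spanned by elements of the standard basis of $\mathfrak{so}(4)$. Conjugation by diagonal sign matrices preserves $(H,g,V)$ and acts on the six basis elements by distinct characters. So $\Ric$ is diagonal in this basis, and it vanishes on $V$ because its range lies in $H$.
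\end{remark}

\subsection{A counterexample}
\begin{proposition}\label{prop:example}
On $M=\SU(2)\times\SU(2)$ there is a bracket-generating structure $(H,g)$ with a metric preserving complement $V$ such that $\Ric_H=0$, while each of {\rm(i)--(v)} fails for $K=0$.
\end{proposition}

\begin{proof}
\emph{The structure.} View $\SU(2)$ as the unit quaternions, and let $q_1,q_2,q_3$ be the halves of the imaginary units. Then $q_i^2=-\frac14$ and $[q_1,q_2]=q_3$ cyclically. Declare the $q_i$ orthonormal, and equip $\mathfrak g=\mathfrak{su}(2)\oplus\mathfrak{su}(2)$ with the indefinite ad-invariant form
\[
b\big((a_1,a_2),(a_1',a_2')\big)=\tfrac1{12}\big(16\langle a_1,a_1'\rangle-\langle a_2,a_2'\rangle\big).
\]
We identify $\mathfrak g$ with the left-invariant vector fields. Let $H$ be spanned by the $b$-orthonormal vectors $e_1=(q_1,2q_1)$ and $e_2=(q_2,2q_2)$, let $g=b|_H$, and let
\[
V=H^{\perp_b}=\spn\{(q_1,8q_1),\ (q_2,8q_2),\ (q_3,0),\ (0,q_3)\}.
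\]
The complement is metric preserving, since $b([z,e],e)=0$ for all $z,e\in\mathfrak g$. It is spanned by the four brackets
\begin{align*}
z_1:=[e_2,e_1]&=-(q_3,4q_3),& z_2:=[z_1,e_1]&=-(q_2,8q_2),\\
[z_1,e_2]&=(q_1,8q_1),& [z_2,e_1]&=(q_3,16q_3),
\end{align*}
so $H$ is bracket-generating.

As $[e_1,e_2]$ is vertical, \eqref{connection} forces $\nabla_{e_i}e_k=0$. Thus $L=e_1^2+e_2^2$ and $\nabla_ze_i=\pr_H[z,e_i]$ for all $z\in\mathfrak g$. It follows that
\[
\Ric z=\sum_i\nabla_{[e_i,z]}e_i=-\sum_i\pr_H[[z,e_i],e_i].
\]
In particular $\Ric e_k=\pr_H(q_k,8q_k)=0$, so $\Ric_H=0$. On the other hand,
\begin{equation}\label{Ricz}
\Ric z_1=0,\qquad \Ric z_2=-\pr_H(q_2,32q_2)=\pr_H(5z_2+4e_2)=4e_2.
\end{equation}

\emph{A consequence of {\rm(v)}.} By Part~II above, it suffices to refute (v). Suppose that it holds with $K=0$, and let $x$ be the identity. We claim that
\begin{equation}\label{forced}
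\E_x[Y_{0,t}]=p_t\qquad\text{for all }f\in C^\infty(M)\text{ and }t>0.
\end{equation}
In a chart centered at $x$, let $\phi_\ve(y)=\ve\phi(y/\ve)$, where $\phi$ is smooth with compact support. Then $d\phi_\ve$ is uniformly bounded, and $d\phi_\ve|_x$ is independent of $\ve$ and can be prescribed. As $P_t$ has a smooth kernel, $dP_t\phi_\ve|_x\to0$ and $d\phi_\ve|_{X_t}\to0$ almost surely when $\ve\downarrow0$. Applying (v) with $c=2$ to $f+\phi_\ve$, we obtain in the limit
\[
|a-p_t|^2\le\E_x|a-Y_{0,t}|^2\qquad\text{for all }a\in H_x.
\]
So the linear function $a\mapsto\langle a,\E_x[Y_{0,t}]-p_t\rangle$ is bounded above, which proves \eqref{forced}.

\emph{The contradiction.} Let $f(y_1,y_2)=\ell(y_1)$, where $\ell$ is a real linear form on the quaternions with $\ell(q_2)=1$. Then $Lf=-\frac12f$ and $P_tf=\e^{-t/4}f$. Let $j_s\in\mathfrak g$ be the left translate of $J_s=\Theta_{0,s}e_2$ to the identity. We have $dX=\sum_ie_i\circ dB^i$ and $\bT(e_i,z)=\nabla_{e_i}z+\pr_V[z,e_i]$ for $z\in\mathfrak g$. Hence \eqref{Jeq} becomes the linear equation
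\[
dj_s=\sum_i\pr_V[j_s,e_i]\circ dB^i_s,\qquad j_0=e_2.
\]
At $s=0$, its diffusion coefficients are $z_1$ and $0$, and its It\^o drift is $\frac12z_2$. By \eqref{Ricz}, the process $\Ric j_s$ starts at $0$ with vanishing diffusion coefficients and with drift $2e_2$. It\^o's product rule therefore gives $\E_x[df(\Ric J_s)]=2s+o(s)$. Lemma~\ref{lem:Ito} with $u_s=\e^{(s-t)/4}f$ now shows that
\[
\langle\E_x[Y_{0,t}]-p_t,e_2\rangle=\frac12\int_0^t\e^{(s-t)/4}\,\E_x[df(\Ric J_s)]\,ds=\frac{t^2}2+o(t^2),
\]
contrary to \eqref{forced}.
\end{proof}

\subsection{A gradient for all metric preserving complements}
For $w\in H_x$, let $\Theta'_{t,s}w=J_s$ solve the linear equation
\begin{equation}\label{Jnew}
\ptr_s\circ d(\ptr_s^{-1}J_s)=\bT(\circ dX_s,J_s)-\tfrac12\Ric(J_s-\ptr_sw)\,ds,\qquad J_t=\ptr_tw.
\end{equation}
Define $D'$ by \eqref{gradient} with $\Theta'$ in place of $\Theta$. If $\Ric(V)=0$, then $\Theta_{t,s}w$ solves \eqref{Jnew}, and so $D'=D$. In general, let $W_s\colon T_xM\to T_{X_s}M$ be the fundamental solution of the homogeneous part of \eqref{Jnew}. Variation of constants gives
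\[
\Theta'_{t,s}w=W_s\Big(W_t^{-1}\ptr_tw+\frac12\int_t^sW_r^{-1}\Ric\ptr_rw\,dr\Big).
\]
Hence $\Theta'$ is continuous in $(t,s)$. It satisfies (B) if $M$ is compact, since then $\sup_{s\le T}|W_s^{\pm1}|_{\bar g}$ has moments of all orders.

\begin{theorem}\label{th:general}
Let $V$ be any metric preserving complement. Assume {\rm(A)}, {\rm(C)}, and {\rm(B)} for $\Theta'$. Then \eqref{bound} is equivalent to each of {\rm(i)--(v)}, formulated with $D'_sF$ in place of $D_sF$ and with $Y_{s,t}=D'_s[f(\omega_t)]$.
\end{theorem}

\begin{proof}
The new term in \eqref{Jnew} has finite variation, so it does not affect the It\^o correction in the proof of Lemma~\ref{lem:Ito}. It adds $-\frac12du_s(\Ric(J_s-\ptr_sw))\,ds$ to \eqref{Ito}, whose last term thereby becomes $\frac12du_s(\Ric\ptr_sw)\,ds$. This makes the first equality in \eqref{only} unnecessary, and that was our only use of $\Ric(V)=0$. The values $\sigma_0$ and $\beta_0$ in Part~II are unchanged. Apart from Lemma~\ref{lem:Ito}, the proofs of Proposition~\ref{prop:backward} and Theorem~\ref{th:main} use only that $\Theta_{t,s}$ is $\sF_s$-measurable, is continuous in $(t,s)$, equals $\ptr_t$ for $s=t$, and satisfies (B). They therefore apply to $\Theta'$.
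\end{proof}

\end{document}
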